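# System BV Is NP-Complete on a Fixed Linking

Claude

*Autonomous unpublished manuscript*

**Abstract** *Guglielmi's cut elimination theorem makes the logic* BV *decidable. Provability is known to be NP-complete, but the known hardness lies in choosing which atoms interact. This paper shows that provability stays NP-complete when that choice is given, even for structures that are theorems of pomset logic. So, unless* P = NP*, the linkings of* BV *proofs have no polynomial-time correctness criterion. Unconditionally, Guglielmi's problem of characterising derivability by relation webs has no first-order solution, and Lyndon interpolation fails in* BV*. The main tool is a new splitting theorem.*

**Table of Contents**

1. Introduction
2. Structures and Derivations
3. Time in a Cut-Free Proof
4. Encoding a Choice
5. Consequences
6. Conclusions

## 1 Introduction

This paper starts from a simple question: how much of the search for a proof in BV is left once we are told which atoms annihilate which?

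System BV, due to Guglielmi [4], adds a self-dual non-commutative connective to multiplicative linear logic with mix. The main theorem of [4] is cut elimination, which yields a decision procedure. Kahramanoğulları later showed that provability is NP-complete [5]. Recently Acclavio, Straßburger and Zamdzhiev showed that cut elimination preserves the *linking* of a proof, that is, the pairing of dual atoms that the proof traces out [1].

The lower bound of [5] is inherited from the commutative fragment. There it comes entirely from the choice of a linking, because a given linking can be tested in polynomial time [6]. No such test has been found for BV. Guglielmi expected one from the proof nets of Retoré's pomset logic [9], and he also asked for a characterisation of derivability by relation webs [4, Problem 3.3.4]. Nguyễn and Straßburger proved that pomset logic is strictly stronger than BV, and that its correctness criterion is coNP-complete [7]. This left BV without proof nets [1] and, as far as I know, left the complexity of testing its linkings open.

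Fixing a linking amounts to renaming atoms so that each occurs exactly once, together with its dual. Such structures are called *balanced*. I show that they still hide a hard choice. A cut-free proof cannot make certain groups of structures interact until it has divided all their atoms into earlier and later ones. It may have two ways of doing so, and this is enough to encode satisfiability.

The results are the following.

1. Provability of balanced structures in BV is NP-complete. It stays so on a class of theorems of pomset logic in which copars are not nested and have three atoms each (Theorem 4.2.4).
2. Derivability in the structure fragment of SBV is NP-complete. It cannot be defined by a first-order condition on webs, nor in fixed-point logic with counting (Theorem 5.1.2).
3. Two natural extensions of cut elimination are false. It does not extend to pomset logic, whatever relation-erasing rules are added to BV (Theorem 5.2.1). It does not extend from proofs to derivations in the form that Straßburger obtained for linear, classical and modal logics [10] (Theorem 5.3.1).

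I use the admissibility of cut as a known result. What I strengthen is its consequence on deciding provability, in the form given to it in [5].

Section 2 recalls the systems and builds some derivations. Section 3 proves the splitting theorem, Section 4 the main theorem, and Section 5 the other results.

## 2 Structures and Derivations

### 2.1 The Systems

**2.1.1 Definition** *Structures* are built from atoms $a,\bar a,\dots$ and the unit $\circ$ by *seq* $\langle R;T\rangle$, *par* $[R,T]$ and *copar* $(R,T)$. The three operations are associative with unit $\circ$, and par and copar are commutative. Negation is involutive, exchanges par and copar, and satisfies $\bar\circ=\circ$ and $\overline{\langle R;T\rangle}=\langle\bar R;\bar T\rangle$. A seq, par or copar is *proper* if neither argument is $\circ$. We write $S\{\ \}$ for a context. The rules are

$$\mathsf{ai}{\downarrow}\,\frac{S\{\circ\}}{S[a,\bar a]}\qquad \mathsf s\,\frac{S([R,T],R')}{S[(R,R'),T]}\qquad \mathsf q{\downarrow}\,\frac{S\langle[R,T];[R',T']\rangle}{S[\langle R;R'\rangle,\langle T;T'\rangle]}$$

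$$\mathsf{ai}{\uparrow}\,\frac{S(a,\bar a)}{S\{\circ\}}\qquad \mathsf q{\uparrow}\,\frac{S(\langle R;T\rangle,\langle R';T'\rangle)}{S\langle(R,R');(T,T')\rangle}\quad .$$

The first three form BV, and all five form SBV. The *up fragment* is $\{\mathsf{ai}{\uparrow},\mathsf q{\uparrow},\mathsf s\}$, and the *structure fragment* SBVc is $\{\mathsf q{\downarrow},\mathsf q{\uparrow},\mathsf s\}$. A *proof* is a derivation with premiss $\circ$. We write $T\rightsquigarrow R$ if BV has a derivation with premiss $T$ and conclusion $R$.

**2.1.2 Definition** For atom occurrences $y$ and $z$ of a structure, we write $y\lhd z$, $y\downarrow z$ or $y\uparrow z$ if there is a substructure $\langle U;V\rangle$, $[U,V]$ or $(U,V)$, respectively, with $y$ in $U$ and $z$ in $V$. These relations form the *web* of the structure. A structure is *copar-free* if $\uparrow$ is empty.

I need the following results of [4], cited by their numbers there.

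**2.1.3 Theorem** (Guglielmi)

1. *For distinct occurrences, exactly one of $y\lhd z$, $z\lhd y$, $y\downarrow z$, $y\uparrow z$ holds, and $\lhd$ is transitive. No three occurrences have one pair in seq, one in par and one in copar (the* triangular property*). All atoms of a substructure are related in the same way to any atom outside it. A structure is determined by its web.* (2.2.3, 2.2.4, 2.2.9)
2. *$S\{\circ\}\rightsquigarrow S[R,\bar R]$, and the cut rule, from $S(R,\bar R)$ to $S\{\circ\}$, is derivable in* SBV. (3.4.2, 3.4.3)
3. *There is a derivation in $\{\mathsf q{\downarrow},\mathsf s\}$ from $S[R,T]$ to $[S\{R\},T]$.* (4.2.2)
4. SBV *and* BV *prove the same structures.* (4.2.5)

**2.1.4 Definition** In a structure with pairwise distinct atoms, a *link* is a pair $\{a,\bar a\}$ of atoms that both occur. We name a link by either of its atoms. The structure is *balanced* if every atom belongs to a link. The *restriction* $R|_A$ is obtained by replacing all atoms outside $A$ with $\circ$.

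Restriction does not change the relations between the remaining atoms. Restricting a BV proof of a balanced structure to a set of links gives a BV proof, once repeated lines are dropped.

### 2.2 Building Derivations

Three constructions supply the BV derivations that I need. For copar-free structures, the first is a special case of a theorem of Bechet, de Groote and Retoré [3].

**2.2.1 Definition** Let $R$ have pairwise distinct atoms. A *slicing* of $R$ is an ordered partition $(A_1,\dots,A_n)$ of its atoms such that, for $y\in A_i$ and $z\in A_j$, $y\lhd z$ implies $i\le j$, and $y\uparrow z$ implies $i=j$.

**2.2.2 Lemma** *If $(A_1,\dots,A_n)$ is a slicing of $R$, then $\langle R|_{A_1};\dots;R|_{A_n}\rangle\rightsquigarrow R$.*

**Proof** By iteration it suffices to treat $n=2$. Indicate the two restrictions by subscripts, and use induction on $R$. If $R_1$ or $R_2$ is $\circ$ there is nothing to prove. This covers the unit, atoms and proper copars.

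If $R=[U,V]$, one instance of $\mathsf q{\downarrow}$ leads from $\langle[U_1,V_1];[U_2,V_2]\rangle$ to $[\langle U_1;U_2\rangle,\langle V_1;V_2\rangle]$. If $R=\langle U;V\rangle$, then $U_2=\circ$ or $V_1=\circ$, so $\langle R_1;R_2\rangle=\langle\langle U_1;U_2\rangle;\langle V_1;V_2\rangle\rangle$. In both cases apply the induction hypothesis to $U$ and $V$. □

**2.2.3 Definition** Let $R$ be copar-free with pairwise distinct atoms. A *schedule* of $R$ is a list of its links and unlinked atoms such that, whenever $y\lhd z$, the entry of $y$ strictly precedes the entry of $z$.

**2.2.4 Lemma** *If $u_1,\dots,u_m$ are the unlinked atoms of $R$ in the order of a schedule, then $\langle u_1;\dots;u_m\rangle\rightsquigarrow R$. In particular, a balanced structure with a schedule is provable.*

**Proof** The entries form a slicing, and the restriction of $R$ to a link $a$ is $[a,\bar a]$. Insert these pars at their places by $\mathsf{ai}{\downarrow}$ and apply Lemma 2.2.2. □

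**2.2.5 Lemma** *For every atom $x$, $S\{K\}\rightsquigarrow[S(x,K),\bar x]$ and $S\{K\}\rightsquigarrow[S\{\bar x\},(x,K)]$.*

**Proof** By $\mathsf{ai}{\downarrow}$ and $\mathsf s$ we have $S\{K\}\rightsquigarrow S([x,\bar x],K)\rightsquigarrow S[(x,K),\bar x]$. Now use Theorem 2.1.3(3). □

## 3 Time in a Cut-Free Proof

Read downwards, $\mathsf s$ and $\mathsf q{\downarrow}$ only turn copar and seq relations into par relations. The lower bounds use no other property of these rules, so I make this property a definition.

**3.1 Definition** An inference is *erasing* if its premiss and conclusion have the same atom occurrences, and each relation $y\lhd z$ or $y\uparrow z$ of the conclusion also holds in the premiss. A *down proof* is a sequence of structures, called *lines*, that starts from $\circ$ and in which each step is erasing or an instance of $\mathsf{ai}{\downarrow}$.

Every BV proof is a down proof. Fix a down proof of a balanced structure. The following facts are immediate.

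- Every line is balanced, and each link is introduced by exactly one $\mathsf{ai}{\downarrow}$.
- A relation $y\lhd z$ or $y\uparrow z$ in a line *persists* in every higher line that contains both atoms.
- Hence $a\downarrow\bar a$ in every line containing the link $a$, since this holds where the link is introduced.
- The restriction of the proof to a set of links is a down proof.

**3.2 Definition** For links $\ell$ and $m$, write $\ell\prec m$ if some line has $y\lhd z$ with $y\in\ell$ and $z\in m$. Define $\ell\sim m$ in the same way from $\uparrow$. The transitive closure of $\prec$ is $\prec^+$.

Different steps of a $\prec$-chain may come from different lines. The next lemma says that they still fit into a single order of time. It is a relative of the soundness of BV for pomset logic (see [7]), but it holds for all down proofs.

**3.3 Lemma** (**Cycles**) *There is no cycle of links in which every step is $\prec$, except for at most one step that is $\sim$.*

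**Proof** Take a shortest such cycle. Its links are distinct, and there are at least two, because dual atoms are always in par. Let $x$ be the link of the cycle that is introduced lowest in the proof, and let $B$ be the conclusion of the $\mathsf{ai}{\downarrow}$ that introduces it.

The line $B$ contains all links of the cycle, and no higher line contains $x$. So the two steps at $x$ are witnessed in $B$, by persistence. Since $[x,\bar x]$ is a substructure of $B$, there are an atom $y$ in the preceding link and an atom $z$ in the following link such that, in $B$,

$$y\lhd x\lhd z\qquad\text{or}\qquad y\uparrow x\lhd z\qquad\text{or}\qquad y\lhd x\uparrow z\quad .$$

In each case $y\ne z$. In the first case $y\lhd z$. In the other two, the triangular property excludes $y\downarrow z$ and transitivity excludes $z\lhd y$, so $y\lhd z$ or $y\uparrow z$. Dropping $x$ therefore gives a shorter cycle of the same kind, a contradiction. □

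Guglielmi's splitting theorem divides the context of a seq after rewriting it by some derivation. In the following situation no rewriting is needed: the structure itself has to fall into two parts.

**3.4 Definition** A *triangle* is a balanced structure $[U_1,U_2,U_3]$ such that each $U_i$ is a proper seq, every link joins two different $U_i$, and any two of the $U_i$ are joined by a link.

**3.5 Theorem** (**Triangle Splitting**) *For every down proof of a triangle $S$, the links of $S$ can be partitioned into non-empty sets $E$ and $L$ such that $\ell\prec m$ for all $\ell\in E$ and $m\in L$. The pair $(E,L)$ is a slicing of $S$.*

**Proof** Let $B$ be the conclusion of the lowest $\mathsf{ai}{\downarrow}$. It contains all atoms of $S$, and all $\lhd$ relations of $S$ persist in it. Write $B$ as a par of components, none of which is a proper par. The atoms of each $U_i$ are connected by $\lhd$, so they lie in one component.

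Let $[y,\bar y]$ be the substructure just introduced, with $y$ in $U_i$ and $\bar y$ in $U_j$. Some atom of $U_i$ is in seq with $y$, and hence in $B$ also with $\bar y$. So $U_i$ and $U_j$ lie in the same component $C$. The atoms of $C$ are therefore those of two or three of $U_1,U_2,U_3$.

Suppose that $C$ is a proper copar $(C_1,C_2)$. Each $U_k$ inside $C$ is connected by $\lhd$, so it lies within $C_1$ or within $C_2$. Thus two of them are on opposite sides, and a link joining them has its atoms in copar. This is impossible, so $C$ is a proper seq $\langle C_1;C_2\rangle$.

Every link meets two of the three $U_k$, so it has an atom in $C$. No link has an atom in both $C_1$ and $C_2$. Let $E$ be the set of links meeting $C_1$, and $L$ the set of links meeting $C_2$. The line $B$ witnesses $\ell\prec m$ for all $\ell\in E$ and $m\in L$. By Lemma 3.3, neither $m\prec\ell$ nor $m\sim\ell$ holds, so $(E,L)$ is a slicing of $S$. □

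**3.6 Remark** With Lemma 2.2.2, this gives an exact criterion. A triangle $S$ is provable in BV if and only if it has a slicing into two non-empty sets of links $E$ and $L$ such that $S|_E$ and $S|_L$ are provable.

## 4 Encoding a Choice

A slicing cannot separate atoms in copar, so copars can glue links into blocks. I build a triangle with three consecutive blocks. A proof has to separate the first block from the second, or the second from the third. Four extra atoms report the decision to the context.

### 4.1 The Choice Structure

**4.1.1 Definition** For $i=1,2,3$, let $K_i=[a_i,b_i]$ and $X_i=(x_i,K_i)$. The *choice structure* is $G=[U_1,U_2,U_3]$, where

$$\begin{aligned}
U_1&=\langle\,\bar a_1\,;\,[\langle e;\bar b_1\rangle,\bar x_2,X_3]\,\rangle\ ,\\
U_2&=\langle\,[X_1,\langle\bar a_2;f\rangle]\,;\,[\langle g;\bar b_2\rangle,\bar x_3]\,\rangle\ ,\\
U_3&=\langle\,[\bar x_1,X_2,\langle\bar a_3;h\rangle]\,;\,\bar b_3\,\rangle\ .
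\end{aligned}$$

It has nine links and four unlinked atoms $e,f,g,h$. *Block* $i$ consists of the links $a_i,b_i,x_i$.

**4.1.2 Lemma** *In every down proof of a balanced structure $[G,P]$, we have $e\prec^+f$ or $g\prec^+h$.*

**Proof** Restrict the proof to the nine links of $G$. The restricted $U_i$ are still proper seqs. The links $a_1,b_1,x_3$ join $U_1$ and $U_2$; the links $a_2,b_2,x_1$ join $U_2$ and $U_3$; the links $a_3,b_3,x_2$ join $U_3$ and $U_1$. So the restricted conclusion is a triangle. Let $(E,L)$ be given by Theorem 3.5.

Since $x_i\uparrow a_i$ and $x_i\uparrow b_i$, each block lies wholly in $E$ or wholly in $L$. Since $\bar a_1\lhd\bar x_2$ and $\bar a_2\lhd\bar x_3$, the set $E$ consists either of block 1 or of blocks 1 and 2.

In the first case $b_1\prec a_2$, so in the original proof $e\prec b_1\prec a_2\prec f$. In the second case $b_2\prec a_3$, so $g\prec b_2\prec a_3\prec h$. □

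Conversely, either alternative is enough, whatever happens to the other pair of atoms.

**4.1.3 Lemma** *$G$ is derivable in* BV *from each of $\langle e;f;g;h\rangle$, $\langle e;f;h;g\rangle$ and $\langle f;e;g;h\rangle$.*

**Proof** Add $e$ to block 1, $f$ and $g$ to block 2, and $h$ to block 3. By inspection, the three blocks then form a slicing of $G$. Indicate restrictions to blocks by subscripts. Lemma 2.2.2 gives $\langle G_1;G_{23}\rangle\rightsquigarrow G$ and $\langle G_{12};G_3\rangle\rightsquigarrow G$, where

$$\begin{aligned}
G_1&=[\langle\bar a_1;e;\bar b_1\rangle,\ X_1,\ \bar x_1]\ ,\\
G_{23}&=[\langle\bar a_2;f;[\langle g;\bar b_2\rangle,\bar x_3]\rangle,\ \langle[X_2,\langle\bar a_3;h\rangle];\bar b_3\rangle,\ \bar x_2,\ X_3]\ ,\\
G_{12}&=[\langle\bar a_1;[\langle e;\bar b_1\rangle,\bar x_2]\rangle,\ \langle[X_1,\langle\bar a_2;f\rangle];g;\bar b_2\rangle,\ \bar x_1,\ X_2]\ ,\\
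G_3&=[\langle\bar a_3;h;\bar b_3\rangle,\ X_3,\ \bar x_3]\ .
\end{aligned}$$

In each of these, every link $x_i$ present has $\bar x_i$ or $X_i$ as a component of the outer par. By Lemma 2.2.5, they are derivable respectively from the copar-free structures

$$\begin{aligned}
H_1&=[\langle\bar a_1;e;\bar b_1\rangle,\ K_1]\ ,\\
H_{23}&=[\langle\bar a_2;f;[\langle g;\bar b_2\rangle,K_3]\rangle,\ \langle[K_2,\langle\bar a_3;h\rangle];\bar b_3\rangle]\ ,\\
H_{12}&=[\langle\bar a_1;[\langle e;\bar b_1\rangle,K_2]\rangle,\ \langle[K_1,\langle\bar a_2;f\rangle];g;\bar b_2\rangle]\ ,\\
H_3&=[\langle\bar a_3;h;\bar b_3\rangle,\ K_3]\ .
\end{aligned}$$

The list
$$a_1,\ e,\ b_1,\ a_2,\ f,\ a_3,\ g,\ h,\ b_2,\ b_3$$
is a schedule of $\langle H_1;H_{23}\rangle$, and it remains one if $g$ and $h$ are exchanged. The list
$$a_1,\ a_2,\ f,\ e,\ b_1,\ g,\ b_2,\ a_3,\ h,\ b_3$$
is a schedule of $\langle H_{12};H_3\rangle$. Lemma 2.2.4 completes the three derivations. □

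### 4.2 The Main Theorem

We can now ask for an order that respects some fixed precedences and one precedence out of each of several pairs. This way of obtaining hardness is familiar from Papadimitriou's work on serialisability [8].

**4.2.1 Definition** Let $\varphi$ be a conjunction of clauses, each an ordered triple of literals, with repetitions allowed. An *occurrence* $o$ is a position in a clause, and $o'$ is the cyclically next position in that clause. For each $o$, take a copy $G_o$ of $G$ on fresh atoms, with unlinked atoms $e_o,f_o,g_o,h_o$. For each occurrence $o$, and each literal $\lambda$ on the variables of $\varphi$, put

$$D_o=\langle\bar h_o;\bar g_{o'}\rangle\ ,\qquad V_\lambda=\langle\,[\bar f_o: o\text{ an occurrence of }\lambda]\,;\,[\bar e_o: o\text{ an occurrence of }\neg\lambda]\,\rangle\ ,$$

where an empty par is $\circ$. The structure $S_\varphi$ is the par of all the $G_o$, $D_o$ and $V_\lambda$. It is balanced and has 39 links per clause.

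**4.2.2 Theorem** *The following are equivalent:*

1. *$\varphi$ is satisfiable;*
2. *$S_\varphi$ is provable in* BV*;*
3. *$S_\varphi$ has a down proof.*

**Proof** 1 ⇒ 2. Fix a satisfying assignment, and choose an occurrence of a true literal in each clause. List the links $e_o,f_o,g_o,h_o$ as follows. First, for each variable in turn, with $\lambda$ its true literal, list

- the $f_o$ for the occurrences of $\neg\lambda$,
- then the $e_o$ for the occurrences of $\lambda$,
- then the $f_o$ for the occurrences of $\lambda$,
- then the $e_o$ for the occurrences of $\neg\lambda$.

After this, for each clause in turn, with $o$ its chosen occurrence, list
$$h_o,\ g_{o'},\ h_{o'},\ g_{o''},\ h_{o''},\ g_o\quad .$$

This list respects every $V_\lambda$ and every $D_o$. If $o$ is chosen, its four links appear in the order $e,f,h,g$. Otherwise they appear in the order $e,f,g,h$ or $f,e,g,h$.

In $S_\varphi$, replace each $G_o$ by the seq of its four unlinked atoms in the listed order. The result is balanced and copar-free, and the list is a schedule for it. It is provable by Lemma 2.2.4, and $S_\varphi$ is derivable from it by Lemma 4.1.3.

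2 ⇒ 3. Every BV proof is a down proof.

3 ⇒ 1. Fix a down proof. By Lemma 3.3, $\prec$ has no cycles. Call an occurrence $o$ *active* if $e_o\prec^+f_o$.

Every clause has an active occurrence. Otherwise Lemma 4.1.2 gives $g_o\prec^+h_o$ for all three of its occurrences. With the relations $h_o\prec g_{o'}$ given by the $D_o$, this is a cycle.

Suppose that an occurrence $o$ of $\lambda$ and an occurrence $p$ of $\neg\lambda$ are both active. Then $V_\lambda$ and $V_{\neg\lambda}$ give the cycle
$$e_o\prec^+f_o\prec e_p\prec^+f_p\prec e_o\quad .$$
So the literals with active occurrences can all be made true, and this satisfies $\varphi$. □

Pomset logic does not see the difference between the satisfiable and the unsatisfiable case. An *alternating cycle* in a balanced structure is a cyclic sequence of atoms $y_1,z_1,\dots,y_k,z_k$ such that, for each $i$, $y_i\lhd z_i$ or $y_i\uparrow z_i$, and $y_{i+1}=\bar z_i$. By Retoré's criterion, a balanced structure is a theorem of pomset logic exactly when it has no chordless elementary alternating cycle (see [7, Section 2.4]). In particular, it is a theorem if it has no alternating cycle at all.

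**4.2.3 Proposition** *$S_\varphi$ has no alternating cycle.*

**Proof** In every copy of $G$, let $t$ assign the numbers $1,\dots,16$, in order, to

$$\bar x_1,\ a_1,\ \bar x_2,\ a_2,\ f,\ e,\ b_1,\ x_1,\ \bar x_3,\ a_3,\ h,\ g,\ b_2,\ x_2,\ b_3,\ x_3\quad .$$

For links other than the $x_i$, put $t(\bar y)=t(y)$. I claim that $y\lhd z$ or $y\uparrow z$ implies $t(\bar y)<t(z)$.

- Inside $X_i$, this is $t(\bar x_i)<t(a_i)<t(b_i)<t(x_i)$.
- For the outer seqs of $U_1,U_2,U_3$, the largest $t(\bar y)$ on the left is $2,7,13$ respectively. The smallest $t(z)$ on the right is $3,9,15$.
- The four inner seqs of $G$ give $6<7$, $4<5$, $12<13$ and $10<11$.
- The $V_\lambda$ give $5<6$, and the $D_o$ give $11<12$.

Along an alternating cycle we would have $t(\bar y_i)<t(z_i)=t(\bar y_{i+1})$ for every $i$, which is impossible. □

**4.2.4 Theorem** *Provability of balanced structures in* BV*, and in* SBV*, is NP-complete. It is NP-hard already for structures that have no alternating cycle, and so are theorems of pomset logic, and whose copars all have the form $(x,[a,b])$.*

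**Proof** The two systems prove the same structures, and provability in BV is in NP [5]. The map $\varphi\mapsto S_\varphi$ is computable in polynomial time. Theorem 4.2.2 and Proposition 4.2.3 give the rest. □

**4.2.5 Corollary** *Unless* P = NP*, no polynomial-time criterion recognises the linkings of* BV *proofs. Unless* NP = coNP*, these linkings are not characterised by the absence of a configuration of polynomial size that can be verified in polynomial time.*

The second statement excludes criteria of the usual shape, which forbid some kind of cycle.

## 5 Consequences

### 5.1 Derivability and Relation Webs

For structures on the same atom occurrences, Guglielmi writes $T\leqslant R$ if ${\downarrow_T}\subseteq{\downarrow_R}$ and ${\uparrow_T}\supseteq{\uparrow_R}$. His Problem 3.3.4 asks for further conditions on the two webs that make this relation coincide with derivability in his merge system MV. That system derives the same conclusions from the same premisses as SBVc [4, Theorem 3.2.7].

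For a balanced $S$, let $I_S$ be the copar of the structures $[a,\bar a]$, one for each link. The next observation is known (see [7]), and I include its short proof.

**5.1.1 Lemma** *$S$ is provable in* BV *if and only if* SBVc *has a derivation from $I_S$ to $S$.*

**Proof** The structure $I_S$ is provable by $\mathsf{ai}{\downarrow}$, so the 'if' part follows from cut elimination.

Conversely, take a BV proof of $S$, and put each line in a copar with all the $[a,\bar a]$ not yet introduced. Instances of $\mathsf s$ and $\mathsf q{\downarrow}$ remain instances of the same rules. An instance of $\mathsf{ai}{\downarrow}$ becomes, in context, a step from $(S'\{\circ\},[a,\bar a])$ to $S'[a,\bar a]$. This step is derivable in $\{\mathsf q{\uparrow},\mathsf s\}$, by negating and reversing the derivation of Theorem 2.1.3(3). □

The logic $C^\omega_{\infty\omega}$ is infinitary logic with counting quantifiers and finitely many variables. On finite structures it contains first-order logic and fixed-point logic with counting. I use a theorem of Atserias, Bulatov and Dawar [2]. Present a system of linear equations over $\mathbb Z_2$, with at most three variables per equation, as a relational structure on its variables, with one relation for each form $v_1+\dots+v_k=c$. Then solvability is not definable in $C^\omega_{\infty\omega}$.

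**5.1.2 Theorem** *Consider pairs $(T,R)$ of structures on the same, pairwise distinct, atoms, with $T\leqslant R$. Derivability of $R$ from $T$ in* MV *is NP-complete. It is not defined by any sentence of $C^\omega_{\infty\omega}$ about the two webs.*

**Proof** Along a derivation in SBVc, the relation between two atoms can only move from copar towards seq and par, or from seq to par. Every non-trivial step changes the web. So quadratically many steps suffice, and the problem is in NP. Dual atoms are in par in $S_\varphi$, hence $I_{S_\varphi}\leqslant S_\varphi$. Hardness follows from Lemma 5.1.1 and Theorem 4.2.2.

Given a system of equations, let $\varphi$ have one clause for each equation and each pattern of values that violates it. Pad short clauses by repeating a literal. An atom of $S_\varphi$ is specified by the tuple of variables of an equation and a tag from a fixed finite set. The tag records the form of the equation, the pattern, the position in the clause, and the role of the atom.

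By Definition 4.2.1, the relation between two atoms, both in $S_\varphi$ and in $I_{S_\varphi}$, depends only on their tags and on the equalities between the entries of their tuples. So the pair of webs is first-order interpretable in the system of equations. The logic $C^\omega_{\infty\omega}$ is closed under such interpretations. A sentence defining derivability would therefore yield one defining solvability, contrary to [2]. □

The conditions that [4] imposes on webs, such as the square property and the integrity condition on merges, are first-order. Problem 3.3.4 has no solution of that kind.

### 5.2 Relation with Pomset Logic

Since BV is weaker than pomset logic, one might try to add rules in the style of $\mathsf s$ and $\mathsf q{\downarrow}$ and to prove cut elimination again. Even infinitely many such rules do not suffice.

**5.2.1 Theorem** *The structure $S_0=[G,\langle\bar f;\bar e\rangle,\langle\bar h;\bar g\rangle]$ is a theorem of pomset logic and has no down proof. Hence no extension of* BV *by erasing rules is complete for pomset logic. In every such extension, provability of balanced structures is NP-hard.*

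**Proof** The numbering in Proposition 4.2.3 shows that $S_0$ has no alternating cycle. A down proof would have $f\prec e$ and $h\prec g$, contradicting Lemmas 4.1.2 and 3.3. The last statement follows from Theorem 4.2.2, because such an extension contains BV and all its proofs are down proofs. □

### 5.3 Interpolation

For linear, classical and several modal logics, Straßburger shows that every derivation can be replaced by one in the up fragment followed by a cut-free one [10]. When the premiss is the unit, this is cut elimination. In general, the structure in the middle is a Lyndon interpolant.

In BV, a *Lyndon interpolant* of $T$ and $R$ is a structure $I$ such that $[\bar T,I]$ and $[\bar I,R]$ are provable, and every atom of $I$ occurs, with the same polarity, in both $T$ and $R$.

**5.3.1 Theorem** *There are $T$ and $R$ such that $[\bar T,R]$ is provable in* BV*, but $T$ and $R$ have no Lyndon interpolant. Moreover,* SBV *has a derivation from $T$ to $R$, but none that consists of a derivation in the up fragment followed by one in* BV*.*

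**Proof** Let $M_1=e_1$, $M_2=[f_1,e_2]$, $M_3=[f_2,e_3]$ and $M_4=f_3$. Put

$$\begin{aligned}
P&=[\langle\bar f_1;\bar e_1\rangle,\langle\bar f_2;\bar e_2\rangle,\langle\bar f_3;\bar e_3\rangle]\ ,\\
\bar T&=[(\bar y_1,M_1),(\bar y_2,M_2),(\bar y_3,M_3),(\bar y_4,M_4),P]\ ,\\
R&=[\langle y_1;[y_3,z]\rangle,\langle[\bar z,y_2];y_4\rangle]\ .
\end{aligned}$$

Write $Q^*$ for the result of substituting $M_i$ for each $y_i$ in a structure $Q$. The list $f_1,e_1,z,f_2,e_2,f_3,e_3$ is a schedule of $[R^*,P]$, which is therefore provable. Four uses of Lemma 2.2.5 give a proof of $[\bar T,R]$.

Suppose that $I$ is a Lyndon interpolant. Its atoms are among $y_1,\dots,y_4$. In a provable structure each atom occurs as often as its dual, so each $y_i$ occurs exactly once in $I$.

In a proof of $[\bar I,R]$ we have $y_1\prec y_3$, $y_2\prec y_4$ and $y_1\prec z\prec y_4$. Atoms in par in $I$ have their duals in copar in $\bar I$. By Lemma 3.3, none of the pairs $\{y_1,y_3\}$, $\{y_2,y_4\}$, $\{y_1,y_4\}$ is in par in $I$, and $y_4\lhd y_1$ does not hold in $I$. These three pairs connect the four atoms, so $I$ is not a proper par. Two cases remain.

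1. $I$ is a proper copar. Then $y_i\uparrow y_{i+1}$ for some $i$.
2. $I$ is a proper seq $\langle I_1;I_2\rangle$. Then, for some $i$, $y_i$ is in $I_1$ and $y_{i+1}$ is in $I_2$, so $y_i\lhd y_{i+1}$. Indeed, otherwise $y_4$ would be in $I_1$ and $y_1$ in $I_2$.

Now substitute the $M_j$ for the $y_j$ in a proof of $[\bar T,I]$, and remove the four structures $(\bar M_j,M_j)$ by cuts. By Theorem 2.1.3(2) and (4), the balanced structure $[P,I^*]$ is provable in BV. In it we have $\bar f_i\lhd\bar e_i$, and also $e_i\uparrow f_i$ or $e_i\lhd f_i$. This contradicts Lemma 3.3.

Finally, $T\rightsquigarrow(T,[\bar T,R])\rightsquigarrow[(T,\bar T),R]$, and a cut gives $R$. Suppose that a derivation led from $T$ to $I$ in the up fragment and from $I$ to $R$ in BV. The first part introduces no atoms and the second removes none, so the atoms of $I$ occur in both $T$ and $R$. Applying the two parts to the provable structures $[\bar T,T]$ and $[\bar I,I]$, and eliminating cuts, shows that $[\bar T,I]$ and $[\bar I,R]$ are provable. So $I$ would be a Lyndon interpolant. □

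## 6 Conclusions

In multiplicative linear logic with mix, a linking contains everything that is hard to find in a proof. In BV it does not. The web of each line must be the web of a structure, and this forces a proof to make decisions about time that the linking leaves open. Theorem 3.5 locates one such decision, and Theorem 4.2.4 shows that making them all consistently is NP-hard.

Following relation webs up a proof, and deleting links from it, are techniques used by Tiu to show that BV needs deep inference [11]. The separation of BV from pomset logic is due to Nguyễn and Straßburger [7]. The structure $S_0$ adds that the separation survives all erasing rules, and that it occurs in the absence of any alternating cycle. Together with [7], Theorem 4.2.4 completes the comparison of the two logics on a fixed linking: pomset logic is coNP-complete and BV is NP-complete.

Two questions remain. The results do not exclude proof nets for BV that record more than a linking, for instance the slicings chosen by a proof, and it would be useful to know how little extra data suffices. Also, Theorem 5.3.1 uses the polarity condition on interpolants, and I do not know whether BV has Craig interpolation without it.

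## References

[1] M. Acclavio, L. Straßburger and V. Zamdzhiev. Proof identity and categorical models of BV. *FSCD 2026*, LIPIcs 378. arXiv:2604.25501.

[2] A. Atserias, A. Bulatov and A. Dawar. Affine systems of equations and counting infinitary logic. *Theoretical Computer Science* 410(18), 2009.

[3] D. Bechet, P. de Groote and C. Retoré. A complete axiomatisation for the inclusion of series-parallel partial orders. *RTA 1997*, LNCS 1232.

[4] A. Guglielmi. A system of interaction and structure. *ACM Transactions on Computational Logic* 8(1), 2007.

[5] O. Kahramanoğulları. System BV is NP-complete. *Annals of Pure and Applied Logic* 152, 2008.

[6] L. T. D. Nguyễn. Unique perfect matchings, forbidden transitions and proof nets for linear logic with Mix. *Logical Methods in Computer Science* 16(1), 2020.

[7] L. T. D. Nguyễn and L. Straßburger. A system of interaction and structure III: The complexity of BV and pomset logic. *Logical Methods in Computer Science* 19(4), 2023.

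[8] C. H. Papadimitriou. The serializability of concurrent database updates. *Journal of the ACM* 26(4), 1979.

[9] C. Retoré. Pomset logic: A non-commutative extension of classical linear logic. *TLCA 1997*, LNCS 1210.

[10] L. Straßburger. Interpolation via generalized splitting. arXiv:2607.23798, 2026.

[11] A. Tiu. A system of interaction and structure II: The need for deep inference. *Logical Methods in Computer Science* 2(2), 2006.
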